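\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,centering,left=2.2cm,right=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\GO}{\mathrm{GO}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Ghost classes and the middle weight property]{Ghost classes and the middle weight property for orthogonal Shimura varieties of $\Q$-rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

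\begin{abstract}
We consider the Shimura variety of a rational quadratic space of signature $(2,n)$ and Witt index two. For every $n\geq 3$ and every irreducible coefficient system we determine whether ghost classes exist and which weights they have. The weak middle weight property always holds. The middle weight property fails for every $n\geq 4$, and it fails for every coefficient system that has ghost classes at all. This sharpens, and extends to all $n$, the theorems of Bajpai and Moya Giusti for $n=4,5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a quadratic space over $\Q$ of signature $(2,n)$, $n\geq3$, and of Witt index two. The last condition is automatic for $n\geq5$. Let $(G,X)$ be the associated Shimura pair, with $G=\SO(V)$, and consider the level varieties
\[
S_K=G(\Q)\backslash X\times G(\A_f)/K_f
\]
for neat open compact subgroups $K_f$. Put $l=\lfloor n/2\rfloor+1$. Let $F=F_\lambda$ be the irreducible complex representation of $G$ with highest weight $\lambda=a_1\epsilon_1+\dots+a_l\epsilon_l$. It defines a local system, also written $F$, which underlies a variation of Hodge structure of weight zero. When no level is specified, cohomology means the direct limit over all levels.

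The boundary $\partial$ of the Borel--Serre compactification \cite{BS} is the union of two closed pieces $\partial_1,\partial_2$, attached to the two classes of maximal parabolic subgroups. Put $\partial_0=\partial_1\cap\partial_2$. There are exact sequences of mixed Hodge structures \cite{HZ}
\begin{gather*}
\cdots\to H^q_c(S,F)\to H^q(S,F)\xrightarrow{\ \res\ }H^q(\partial,F)\to\cdots,\\
\cdots\to H^{q-1}(\partial_0,F)\xrightarrow{\ \delta\ }H^q(\partial,F)\to H^q(\partial_1,F)\oplus H^q(\partial_2,F)\to\cdots.
\end{gather*}
The space of \emph{ghost classes} is $Gh^q(F)=\im(\res)\cap\im(\delta)$. Thus a ghost class is a boundary class that extends to $S$ and vanishes on every face. The notion is due to Borel \cite{Bo}.

The weights of $H^q(S,F)$, and hence those of $Gh^q(F)$, are at least the \emph{middle weight} $q$. The \emph{middle weight property} says that $Gh^q(F_\lambda)$ is pure of weight $q$ for all $q$ and $\lambda$. The \emph{weak middle weight property} also allows the weight $q+1$. The first property is recorded in \cite{BM} as a folklore conjecture.

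Moya Giusti proved the middle weight property for $\mathrm{GSp}_4$, which is the case $n=3$ \cite{M1}, and the weak property for $\mathrm{GU}(2,2)$ \cite{M2}. Bajpai and Moya Giusti \cite{BM} treated $\GO(2,4)$ and $\GO(2,5)$. They showed that there are no ghost classes if $a_2\neq0$. For $a_2=0$ they proved the weak property and listed the degrees in which ghost classes might occur, without deciding whether they do. For trivial coefficients there are also constructions of ghost classes by Franke and by Kewenig and Rieband; see the introduction of \cite{BHHM}.

We prove the following.

\begin{thm}\label{main}
Let $n\geq3$, let $\lambda$ be any highest weight, and let $t$ be the number of nonzero $a_i$.
\begin{enumerate}
\item Nonzero ghost classes with coefficients in $F_\lambda$ exist if and only if $a_{l-1}=0$, that is, $2t+2\leq n$.
\item $Gh^q(F_\lambda)$ is pure of weight $q$ if $q$ is even, and pure of weight $q+1$ if $q$ is odd.
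\item For even $q$, one has $Gh^q(F_\lambda)\neq0$ if and only if $2t+2\leq q\leq n-1$.
\item For odd $q$, one has $Gh^q(F_\lambda)=0$ unless $n<q\leq 2n-1-2\max(t,1)$. For odd $q$ in this range, $Gh^q(F_\lambda)\neq0$ whenever $q\leq n+2$ or $(q-n+1)^2<4(n-4)$.
\end{enumerate}
\end{thm}

\begin{coro}\label{mwp}
The weak middle weight property holds for all $n\geq3$. Ghost classes of middle weight exist exactly when $2t+3\leq n$. Ghost classes of middle weight plus one exist exactly when $2t+2\leq n$ and $n\geq4$. In particular the middle weight property holds if and only if $n=3$.
\end{coro}

For $n\leq5$ the theorem gives the complete list of degrees (see Corollary \ref{small}). For $n\geq6$ we do not decide which of the odd degrees left over in (4) occur.

The restrictions on degrees and weights follow the method of \cite{BM}, with a vanishing theorem on hyperbolic manifolds in place of the tables of Weyl representatives (Section \ref{facts}). We construct ghost classes of even degree by multiplying special cycles by the class of the Hodge bundle. An Eisenstein series argument shows that, for even $n$, there are none in degree $n$ (Sections \ref{cycles} and \ref{even}). Ghost classes of odd degree are dual to classes on $\partial_0$ of degree at most $n-2$ that extend to $\partial$ but not to $S$. In those degrees the cohomology of $S$ is a semisimple $G(\Q_p)$-module. For a suitable prime $p$ we find a module of classes extending to $\partial$ that is not semisimple (Section \ref{odd}).

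\section{The Shimura Variety and its Parabolic Subgroups}\label{setup}

Write $V=J\oplus V_0\oplus J'$. Here $J=\langle e_1,e_2\rangle$ and $J'=\langle e_1',e_2'\rangle$ are isotropic, $(e_a,e_b')=\delta_{ab}$, and $V_0=(J+J')^\perp$ is positive definite of dimension
\[
m=n-2.
\]
The points of $X$ are the oriented negative planes in $V_\R$, or equivalently the isotropic lines $\C z\subset V_\C$ with $(z,\bar z)<0$. Thus $X=G(\R)/K_\infty$ with $K_\infty=\SO(2)\times\SO(n)$. We fix a component $X^+$, and a superscript $+$ on a group denotes the stabilizer of $X^+$.

Let $P_1$ and $P_2$ be the stabilizers of $\Q e_1$ and $J$, and let $P_0=P_1\cap P_2$. Write $P_i=M_iU_i$ and $\mathfrak u_i=\mathrm{Lie}(U_i)$. With $G_0=\SO(V_0)$ and $G_1=\SO(e_1^\perp/e_1)$ one has
\[
M_0=\GL_1\times\GL_1\times G_0,\qquad M_1=\GL_1\times G_1,\qquad M_2=\GL(J)\times G_0 .
\]
At level $K_f$ the space $\partial_i$ is homotopy equivalent to $P_i(\Q)^+\backslash X^+\times G(\A_f)/K_f$. The components of $\partial_1$ are fibred in tori over compactified hyperbolic manifolds of dimension $m+1$. Those of $\partial_2$ are fibred in nilmanifolds over compactified modular curves. The closed oriented manifold $\partial$, of dimension $2n-1$, is obtained by gluing $\partial_1$ and $\partial_2$ along their common boundary $\partial_0$.

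The group used in \cite{BM} is $\GO(V)$, with $V_0$ a sum of squares. Passing to similitudes makes no difference. For both groups the components of the level varieties are the quotients of $X^+$ by a cofinal family of congruence subgroups of $G(\Q)^+$. Pull-back to a finite cover is injective and preserves ghost classes and weights. A central character shifts all weights, including the middle one, by the same amount.

Induction is always normalized. We write $\nu$ for the absolute value, and $\times$, $\rtimes$ for parabolic induction. The space of locally constant functions with compact support on $Y$ is $\Sch(Y)$.

\section{Weyl Representatives and Weights}\label{weyl}

Put $B=H^\bullet(\partial_0,F)$. Let $H(x,y)\subset H^\bullet(\mathfrak u_0,F)$ be the subspace on which $(t_1,t_2)\in\GL_1\times\GL_1$ acts by $t_1^{x-n/2}t_2^{y-m/2}$. By Kostant's theorem \cite{Ko} it is the sum of the summands whose Weyl representative $w$ satisfies $w(\lambda+\rho)=(x,y,\dots)$. Then $B=\bigoplus B(x,y)$, where
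\[
B(x,y)=\{\phi:G(\A_f)\to H(x,y)\text{ smooth}\mid \phi(\gamma g)=\gamma\phi(g)\text{ for }\gamma\in P_0(\Q)^+\}.
\]

The absolute values of the coordinates of $\lambda+\rho$ are
\[
\ell_k=|a_k|+\tfrac n2+1-k,\qquad \ell_1>\dots>\ell_l\geq0 .
\]
The pairs that occur are those with $|x|=\ell_k$ and $|y|=\ell_h$ for some $h\neq k$. Put $d=h-1$ if $h<k$, and $d=h-2$ if $h>k$. Then $d\leq m/2$. Apply Kostant's theorem to $P_1$, and then to $P_0\cap M_1$. One finds that $B(x,y)$ lies in degree $i+j$, where
\begin{equation}\label{deg}
i=\begin{cases}k-1,&x\geq0,\\ n-k+1,&x\leq0,\end{cases}\qquad\qquad
j=\begin{cases}d,&y\geq0,\\ m-d,&y\leq0.\end{cases}
\end{equation}
Here $i$ is the degree in $H^\bullet(\mathfrak u_1,F)$. The corresponding representations of $G_1$ have highest weight
\begin{equation}\label{b}
b=(a_1+1,\dots,a_{k-1}+1,a_{k+1},\dots,a_l),
\end{equation}
up to the sign of the last entry. In particular $b_{d+1}\neq0$ if $|y|>|x|$ or $a_h\neq0$.

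In the same way, the cohomology of $\partial_1$ or $\partial_2$ is the direct sum of the cohomology groups of the base with coefficients in the Kostant summands of $H^\bullet(\mathfrak u_1,F)$ or $H^\bullet(\mathfrak u_2,F)$. On each summand, restriction to $\partial_0$ is restriction to the boundary of the base. Finally, the decomposition of $B$ splits the weight filtration, and
\begin{equation}\label{wt}
B(x,y)\text{ has weight }n-2x .
\end{equation}
For these facts see \cite{HZ} and \cite[Sections 1 and 5]{BM}.

For an integer $r$ with $t\leq r\leq m/2$ we shall always write
\[
s=\tfrac m2-r .
\]
Then $\ell_{r+1}=s+1$ and $\ell_{r+2}=s$. The spaces $B(s+1,s)$, $B(s,s+1)$ and $B(-s-1,-s)$ lie in degrees $2r$, $2r+1$ and $2n-2r-2$ respectively.

\section{Facts on the Restriction Maps}\label{facts}

Let $B_1$, $B_2$ and $E$ be the images in $B$ of the cohomology of $\partial_1$, $\partial_2$ and $S$. Put
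\[
C=B/(B_1+B_2),\qquad D=B_1\cap B_2 .
\]
Then $\delta$ identifies $C^{q-1}$ with $\im(\delta)\subset H^q(\partial,F)$. The space $D$ is the image of $H^\bullet(\partial,F)$, so $E\subset D$. The corresponding spaces at level $K_f$ are the $K_f$-invariants of these.

\subsection{Duality}
Suppose that $F$ is self-dual, as it is when $a_l=0$. At each level, Poincar\'e duality on $\partial_0$ pairs $B^{q-1}$ with $B^{2n-1-q}$, and $B(x,y)$ with $B(-x,-y)$.

\begin{lema}\label{dual}
Fix a level and let $\phi\in B^{q-1}$. Then $\delta\phi=0$ if and only if $\phi\perp D$, and $\delta\phi\in Gh^q(F)$ if and only if $\phi\perp E$. Hence $Gh^q(F)$ is dual to $D^{2n-1-q}/E^{2n-1-q}$.
\end{lema}

\begin{proof}
For $\gamma\in H^{2n-1-q}(\partial,F)$ one has $\langle\delta\phi,\gamma\rangle_\partial=\pm\langle\phi,\gamma|_{\partial_0}\rangle_{\partial_0}$. The pairing on $\partial$ is perfect, and $\im(\res)$ is its own annihilator by Poincar\'e--Lefschetz duality.
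\end{proof}

\subsection{The images of the two faces}

\begin{lema}\label{face2}
$B_2$ is the sum of its intersections with the spaces $B(x,y)$. If $y>x+1$, then $B(x,y)\subset B_2$. The space $B_2\cap B(x+1,x)$ consists of the classes that take the same value at all cusps of each modular curve. The space $B_2\cap B(x,x+1)$ consists of the classes whose integral over the boundary of each modular curve is zero.
\end{lema}

\begin{proof}
The summands of $H^\bullet(\mathfrak u_2,F)$ have $x>y$, and $\mathrm{SL}(J)$ acts on them by a multiple of $L=\mathrm{Sym}^{x-y-1}$. For a modular curve $Y$, the groups $H^0(Y,L)$ and $H^1(Y,L)$ restrict into $B(x,y)$ and $B(y,x)$ respectively. The cokernel of $H^1(Y,L)\to H^1(\partial Y,L)$ is $H^2_c(Y,L)$. Both $H^0(Y,L)$ and $H^2_c(Y,L)$ are $\C$ if $L$ is trivial, and zero otherwise.
\end{proof}

\begin{lema}\label{face1}
$B_1$ is the sum of its intersections with the spaces $B(x,y)+B(x,-y)$. Let $y=\ell_h>0$, and suppose that $y>|x|$ or $a_h\neq0$. Then this intersection is the graph of a linear map $B(x,-y)\to B(x,y)$. The map is zero if the two spaces lie in different degrees.
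\end{lema}

\begin{proof}
The first assertion holds because $x$ and the degree determine $|y|$. Put $N=m+1$. Let $Y$ be one of the hyperbolic $N$-manifolds, and let $L$ be the representation of $G_1$ with highest weight \eqref{b}. By hypothesis $b_{d+1}\neq0$.

We first show that every closed square-integrable $L$-valued $d$-form on $Y$ is exact. Let $X_a=E_{0a}+E_{a0}\in\mathfrak{so}(1,N)$ for $1\leq a\leq N$. Let $\varepsilon_a$ and $\iota_a$ be the corresponding exterior and interior products. By the formula of Matsushima and Murakami \cite{MM}, the Laplacian is the sum of a nonnegative operator and the algebraic operator
\[
\Delta_0=\sum_aX_a^2+\sum_{a,a'}\varepsilon_a\iota_{a'}\otimes[X_a,X_{a'}]\qquad\text{on }\wedge^d\C^N\otimes L .
\]
Let $c_N(\mu)=\sum\mu_i(\mu_i+N-2i)$ be the Casimir eigenvalue for $\SO(N)$, and put $\varpi=\epsilon_1+\dots+\epsilon_d$. Take an $\SO(N)$-type $\mu$ of $L$ and a constituent $\tau$ of $\wedge^d\C^N\otimes\mu$. On it $\Delta_0$ acts by
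\[
c_{N+1}(b)-c_N(\mu)-\tfrac12\bigl(c_N(\tau)-c_N(\mu)-c_N(\varpi)\bigr).
\]
We have $c_N(\tau)\leq c_N(\mu+\varpi)$, and $|\mu_i|\leq b_i$ by the branching law. So this number is at least
\[
c_{N+1}(b)-c_N(\mu)-(\mu_1+\dots+\mu_d)\ \geq\ \sum_{i>d}|b_i|\ \geq\ 1 .
\]
Since $Y$ is complete, the Laplacian is invertible on square-integrable $d$-forms. This proves the claim.

Consider a class in $H^d(Y,L)$ whose boundary value lies in the summand with $y>0$. It has a representative which, far out in each cusp, is the pull-back of an invariant form belonging to that summand. The square of its $L^2$-norm there is a multiple of $\int^\infty t_2^{-2y}\,dt_2/t_2$, which is finite. So the class is zero. The same argument applies to $L^\vee$.

The images of $H^d(Y,L^\vee)$ and $H^{m-d}(Y,L)$ in the cohomology of $\partial Y$ are the annihilators of each other. If $d<m/2$, the image is therefore zero in degree $d$ and everything in degree $m-d$. If $d=m/2$, the boundary cohomology in degree $d$ has two summands of equal dimension, indexed by $\pm y$. For both $L$ and $L^\vee$ the image injects into the summand indexed by $-y$. Comparing dimensions, both injections are bijective.
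\end{proof}

\subsection{The possible degrees and weights}

\begin{prop}\label{upper}
If $Gh^q(F)\neq0$, there is an integer $r$ with $t\leq r\leq m/2$ such that either
\begin{enumerate}
\item $q=2r+2$, and $Gh^q(F)$ is pure of weight $q$; or
\item $q=2n-2r-1$ with $r\geq1$, and $Gh^q(F)$ is pure of weight $q+1$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas \ref{face2} and \ref{face1}, the space $C$ is graded by $x$, that is, by the weight. The weights of $Gh^q(F)$ are at least $q$, so it injects into $C^{q-1}/W_{q-1}C^{q-1}$. We look for the summands $B(x,y)$ of degree $q-1$ that are needed to span this quotient.

Let $x\geq0$. By \eqref{deg} and \eqref{wt}, the weight minus $q$ is
\[
e=k-2-2|a_k|-j .
\]
If $h>k$, then $j\geq d\geq k-1$, so $e<0$. If $h<k$, then $|y|>x$. By Lemma \ref{face1} we only need $y>x$, and then by Lemma \ref{face2} we only need $y=x+1$. In that case $h=k-1$, $a_{k-1}=|a_k|$ and $e=-2|a_k|$. So $e\geq0$ forces $a_{k-1}=0$ and $e=0$. With $r=k-2$, the summand is $B(s,s+1)$. This is case (1).

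Let $x<0$. By Lemma \ref{face2} we may assume $y\leq x+1$. Then $y\leq0$, because $|y|\neq|x|$. Suppose that $|y|>|x|$ or $a_h\neq0$. Then $y<0$ and $-y>x+1$, so
\[
B(x,y)\subset B_1+B(x,-y)\subset B_1+B_2 .
\]
Otherwise $y=x+1$, $h=k+1$ and $a_k=a_{k+1}=0$. With $r=k-1$, the summand is $B(-s-1,-s)$, of degree $2n-2r-2$ and weight $2n-2r$. This is case (2). The value $r=0$ is excluded because $H^{2n-1}(S,F)=0$, by \cite[11.4]{BS}.

The two cases give degrees of opposite parity, so only one weight occurs in each degree.
\end{proof}

\section{Special Cycles at the Boundary}\label{cycles}

Fix $r$ with $t\leq r\leq m/2$. We use the special cycles with coefficients of Funke and Millson \cite{FM1}. They computed the boundary values of the associated theta series in \cite{FM2}. Formula \eqref{theta} below is a geometric version of a part of that computation, and we prove it directly.

Let $v:V_\C^r\to F$ be the equivariant polynomial map that sends $u=(u_1,\dots,u_r)$ to the Cartan component of $\bigotimes_{k\leq r}(u_1\wedge\dots\wedge u_k)^{\otimes(a_k-a_{k+1})}$. For $u\in V_{0,\C}^r$, let $\omega_u\in\wedge^{2r}\mathfrak u_{2,\C}^*$ be the pull-back of the standard volume form of $J_\C^r$ under $\xi\mapsto\xi u$. This map kills $[\mathfrak u_2,\mathfrak u_2]$, and $\xi v(u)$ depends only on $\xi u$. So $\omega_u\otimes v(u)$ is a cocycle. Its class $\Psi(u)$ lies in
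\[
\mathcal H=\{\text{classes in }H^{2r}(\mathfrak u_2,F)\text{ on which }\GL(J)\text{ acts by }{\det}^{-r}\}\cong H(s+1,s).
\]

The polynomial map $\Psi$ is not zero. Indeed, let $u_1,\dots,u_r$ be isotropic vectors of weights $\epsilon_3,\dots,\epsilon_{r+2}$. Let $w$ be the permutation taking $\epsilon_1,\dots,\epsilon_{r+2}$ to $\epsilon_3,\dots,\epsilon_{r+2},\epsilon_1,\epsilon_2$. Then $v(u)$ is a nonzero vector of weight $w\lambda$, and $\omega_u$ is the product of the forms dual to the roots in $w\Phi^-\cap\Phi^+$. So $\omega_u\otimes v(u)$ is Kostant's cocycle for $w$, whose class is nonzero.

By Lemma \ref{face2}, $B_2\cap B(s+1,s)$ is the space of smooth $P_2(\Q)^+$-equivariant functions $G(\A_f)\to\mathcal H$. Let $\mathcal A$ be the space of smooth $G_0(\Q)$-equivariant functions $G_0(\A_f)\to\mathcal H$. The functions that transform on the left under $\GL(J)(\A_f)$ by $|\det|^r$ form the submodule
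\[
\mathcal J=\Ind_{P_2(\A_f)}^{G(\A_f)}\bigl(|\det|^{-s-1/2}\otimes\mathcal A\bigr)\subset B_2\cap B(s+1,s).
\]

\begin{prop}\label{cycle}
Let $p$ be a prime and let $0\neq f\in\Sch(V_0(\Q_p)^r)$. There is a class in $H^{2r}(S,F)$ whose component $\theta$ in $B(s+1,s)$ has the following properties. It lies in $D\cap\mathcal J$. Its restriction to $G_0(\A_f)$ is nonzero, and is the image of $f$ under a $G_0(\Q_p)$-equivariant map $\Sch(V_0(\Q_p)^r)\to\mathcal A$.
\end{prop}

\begin{proof}
For $r=0$ take a constant. Let $r\geq1$. Let $T$ be a positive definite rational $r\times r$ matrix, and let $\varphi\in\Sch(V(\A_f)^r)$. For $u\in V^r$ with Gram matrix $(u,u)=T$, the planes orthogonal to $u$ form a complex submanifold $X_u\subset X$ of codimension $r$. The locally finite sum
\[
Z=\sum_{u\in V^r,\ (u,u)=T}\varphi(g^{-1}u)\,[X_u]\otimes v(u)
\]
is a closed $G(\Q)$-invariant current on $X\times G(\A_f)$. It defines a class in $H^{2r}(S,F)$. We claim that the component of this class in $B(s+1,s)$ is
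\begin{equation}\label{theta}
\theta(g)=\pm\sum_{u_0\in V_0^r,\ (u_0,u_0)=T}\Bigl(\int_{J(\A_f)^r}\varphi\bigl(g^{-1}(u_0+w)\bigr)\,dw\Bigr)\Psi(u_0).
\end{equation}

The value $\theta(g)$ is found by restricting $Z$ to a nilmanifold $\Gamma_U\backslash U_2(\R)z_\tau\times\{g\}$. Here $\Gamma_U$ is a lattice in $U_2(\R)$, and $z_\tau\in X^+$ is the plane spanned by the vectors $\tau e_a-\tau^{-1}e_a'$. Suppose that a vector $u_i$ is orthogonal to $\eta z_\tau$ with $\eta\in U_2(\R)$. Then
\[
(u_i,u_i)\geq2\tau^2\bigl((u_i,e_1)^2+(u_i,e_2)^2\bigr).
\]
For fixed $g$ the tuples in the sum lie in a lattice. So for large $\tau$ only the tuples $u=u_0+w$ with $u_0\in V_0^r$ and $w\in J^r$ contribute.

For such a tuple, the equations of $X_u$ on $U_2(\R)z_\tau$ are $\eta u_0-u_0=w$. The map $\eta\mapsto\eta u_0-u_0$ is a surjective homomorphism $U_2(\R)\to J_\R^r$. Hence the intersection is transverse, and it is co-oriented by $\omega_{u_0}$ up to a fixed sign. On it one has $\eta^{-1}v(u)=v(u_0)$. By van Est's theorem, the class in $H^{2r}(\mathfrak u_2,F)$ is obtained by averaging over the nilmanifold. For fixed $u_0$, averaging replaces the periodic weighted sum of the points $w$ by its mean density. That density is the integral in \eqref{theta}, which proves the claim.

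Formula \eqref{theta} shows that $\theta\in\mathcal J$. By Lemmas \ref{face2} and \ref{face1}, the projection to $B(s+1,s)$ preserves $D^{2r}$, since for $s>0$ the space $B(s+1,-s)$ lies in another degree. So $\theta\in D$.

It remains to choose $T$ and $\varphi$. The rational points of a nonempty $p$-adic open set are Zariski dense. So there is a linearly independent $u_0\in V_0^r$ with $f(u_0)\neq0$ and $\Psi(u_0)\neq0$. Put $T=(u_0,u_0)$. Let $f^p$ be the characteristic function of an open compact neighbourhood of $u_0$ in $V_0(\A_f^p)^r$. As $V_0$ is definite, the support of $f\otimes f^p$ contains finitely many rational tuples with Gram matrix $T$. Shrink the neighbourhood until $u_0$ is the only one. Choose $\varphi$ whose integral along $J(\A_f)^r$ is $f\otimes f^p$ on $V_0(\A_f)^r$. Then $\theta(1)=\pm f(u_0)\Psi(u_0)\neq0$. With $T$ and $f^p$ fixed, \eqref{theta} gives the required equivariant map.
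\end{proof}

\section{Ghost Classes in Even Degree}\label{even}

\subsection{Degrees smaller than $n$}

\begin{prop}\label{evenexist}
If $t\leq r<m/2$, then $Gh^{2r+2}(F)\neq0$.
\end{prop}

\begin{proof}
Let $\zeta\in H^{2r}(S,F)$ be a class given by Proposition \ref{cycle}, with component $\theta\neq0$. We work at a level where $\zeta$ is defined. Let $\mathcal L$ be the tautological line bundle, with fibre $\C z$.

On the face attached to a rational isotropic vector $e$, the condition $(z,e)=1$ trivializes $\mathcal L$. On the face attached to $J$, the map $z\mapsto(z,\cdot)|_J$ identifies $\mathcal L$ with the pull-back of the bundle of weight one modular forms on the modular curve $Y$. The trivializations given by the vectors $e\in J$ become the usual ones at the cusps. The extension to the complete curve that they define has positive degree.

Choose a topological trivialization of this bundle on each $Y$. Comparing it with the trivializations at the cusps gives a class $\eta\in H^1(\partial Y,\Z)$ with $\int_{\partial Y}\eta\neq0$. Write $\eta$ also for the resulting class on $\partial_0$. Then $c_1(\mathcal L)|_\partial=\pm\delta\eta$, and so
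\[
\res\bigl(c_1(\mathcal L)\cup\zeta\bigr)=\pm\delta\bigl(\eta\cup\zeta|_{\partial_0}\bigr)
\]
is a ghost class.

The component of $\eta\cup\zeta|_{\partial_0}$ in $B(s,s+1)$ is $\eta\cup\theta$. Since $\theta$ is constant on each modular curve and nonzero on one of them, Lemma \ref{face2} shows that $\eta\cup\theta\notin B_2$. Since $r<m/2$, the spaces $B(s,\pm(s+1))$ lie in different degrees. By Lemma \ref{face1}, the projection of $B_1$ to $B(s,s+1)$ is therefore zero. Hence $\eta\cup\zeta|_{\partial_0}\notin B_1+B_2$, and the ghost class is nonzero.
\end{proof}

\subsection{Degree $n$}

\begin{prop}\label{middle}
If $n$ is even, then $Gh^n(F)=0$.
\end{prop}

\begin{proof}
By Proposition \ref{upper} we may assume $t\leq r=m/2$. The part of $B^{n-1}$ with $x=0$ is then $B(0,-1)\oplus B(0,1)$. We shall prove that
\begin{equation}\label{lift}
D\cap\bigl(B(0,-1)\oplus B(0,1)\bigr)\subset E .
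\end{equation}
This suffices. Indeed, let $\delta\psi$ be a ghost class of degree $n$, and let $\psi_0$ be the part of $\psi$ with $x=0$. By Lemma \ref{dual}, $\psi\perp E$. As $D$ is graded by $x$, \eqref{lift} gives $\psi_0\perp D$, so $\psi_0$ vanishes in $C$. But $Gh^n(F)$ is pure of weight $n$, so it injects into the part of $C^{n-1}$ with $x=0$. Hence $\delta\psi=0$.

\emph{Step 1: automorphic description.} Consider data $(\chi_1,\chi_2,\sigma)$, where $\chi_1,\chi_2$ are Hecke characters of finite order and $\sigma$ is an isotypic space of automorphic forms on $G_0$. Put
\[
I(z_1,z_2)=\Ind_{P_0(\A)}^{G(\A)}(\chi_1\nu^{z_1}\otimes\chi_2\nu^{z_2}\otimes\sigma)=I_\infty\otimes I_f .
\]
A $(\mathfrak g,K_\infty)$-cocycle with values in $I(-x,-y)\otimes F$ defines a class in $B(x,y)$. In the degree of $B(x,y)$, this identifies $B(x,y)$ with the sum over all data of the spaces $H^\bullet(\mathfrak g,K_\infty;I_\infty\otimes F)\otimes I_f$; see \cite[III.3.3]{BW} and \cite{Sc}.

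For $(x,y)=(0,\pm1)$ the first factor has dimension at most one. If it is nonzero, $\sigma_\infty$ has highest weight $(a_1+2,\dots,a_{r-1}+2,\pm(a_r+2))$. So the conjugate $\sigma'$ of $\sigma$ by a reflection satisfies $\sigma'_\infty\not\cong\sigma_\infty$.

Let $\phi=\phi_-+\phi_+$ belong to the left side of \eqref{lift}, with $\phi_\pm\in B(0,\pm1)$. Both terms lie in $B_2$. By Lemma \ref{face2},
\[
\phi_-=\sum_{\chi,\sigma}[\omega_{\chi,\sigma}]\otimes f_{\chi,\sigma},
\]
where the cocycle $\omega_{\chi,\sigma}$ has values in $I'_\infty\otimes F$, where $f_{\chi,\sigma}\in I'_f$, and where
\[
I'=\Ind_{P_2(\A)}^{G(\A)}\bigl((\chi\nu^{1/2})\circ\det\otimes\,\sigma\bigr)\subset I(0,1)
\]
for the datum $(\chi,\chi,\sigma)$. The classes $[\omega_{\chi,\sigma}]$ are nonzero.

\emph{Step 2: the rank one operators.} Let $M_\alpha(z_1-z_2)$ and $M_\beta(z_2)$ be the standard intertwining operators from $I(z_1,z_2)$ to $I(z_2,z_1)$ and to $I(z_1,-z_2)$. The second one changes the datum to $(\chi_1,\chi_2^{-1},\sigma')$. It is holomorphic at $0$, which lies on the unitary axis. It is holomorphic at $1$ because the datum is not self-associate \cite[IV.3.12]{MW}.

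The archimedean factor $M_{\beta,\infty}(1)$ is an isomorphism. To see this, note that it is induced from the Langlands intertwining operator of the standard module $\chi_\infty\nu\rtimes\sigma_\infty$ of $\SO(1,m+1)$. This group has no discrete series. So any constituent other than the Langlands quotient would occur in a principal series whose parameter $z$ has $|\mathrm{Re}\,z|<1$. But every entry of the infinitesimal character $(\ell_1,\dots,\ell_r,\pm1)$ has absolute value at least $1$. Thus the standard module is irreducible, and the operator is an isomorphism. It follows that the finite part $M_{\beta,f}$ is also holomorphic at $1$.

The Eisenstein series summed over $P_0(\Q)\backslash P_1(\Q)$ is holomorphic at $(0,1)$, since $M_\beta$ is. Its constant term shows that $\phi_-+M_\beta(1)\phi_-\in B_1$. By Lemma \ref{face1} we conclude that
\[
\phi_+=\sum_{\chi,\sigma}[M_{\beta,\infty}(1)\omega_{\chi,\sigma}]\otimes M_{\beta,f}(1)f_{\chi,\sigma}.
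\]
The terms belong to distinct data, and their first factors are nonzero.

The operator $M_\alpha$ comes from $\GL_2$. At $1$ it is holomorphic if $\chi_1\neq\chi_2$, and it has a simple pole if $\chi_1=\chi_2$. In the latter case the finite part of its residue on $I(0,-1)$ is induced from the map of the $\GL_2(\A_f)$-principal series onto its one-dimensional quotient. On $B(0,1)$ this is the map given by integration over the boundaries of the modular curves. Since $\phi_+\in B_2$, Lemma \ref{face2} gives
\begin{equation}\label{residue}
\bigl(\operatorname{Res}_{z=1}M_\alpha(z)\bigr)\,M_\beta(1)\bigl(I_\infty\otimes f_{\chi,\sigma}\bigr)=0\qquad\text{for all }\chi,\sigma .
\end{equation}

\emph{Step 3: the Eisenstein series for $P_2$.} Twist $I'$ by $|\det|^z$, and form the Eisenstein series of the standard sections through $I'_\infty\otimes f_{\chi,\sigma}$. Their cuspidal support is on $P_0$. Their constant term along $P_0$ is given by
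\[
1+M_\beta(1+z)+M_\alpha(1+2z)M_\beta(1+z)+M_\beta(z)M_\alpha(1+2z)M_\beta(1+z),
\]
and they are holomorphic wherever this constant term is \cite[II.1.7, I.4.10]{MW}. By \eqref{residue}, each of the four terms is holomorphic at $z=0$.

Evaluation at $z=0$ is therefore a $(\mathfrak g,K_\infty)$-map from $I'_\infty\otimes f_{\chi,\sigma}$ to automorphic forms. Apply it to $\omega_{\chi,\sigma}$ and sum over $\chi,\sigma$. We obtain a class in $H^{n-1}(S,F)$ whose restriction to $\partial_0$ is represented by the constant term. The first two terms give $\phi_-+\phi_+$. The last two give a cocycle of degree $n-1$ with values in spaces $I(-1,0)\otimes F$. Its class is zero, because $B(1,0)$ lies in degree $n-2$. This proves \eqref{lift}.
\end{proof}

\section{Ghost Classes in Odd Degree}\label{odd}

Throughout this section $t\leq r\leq m/2$, and we assume that
\begin{equation}\label{range}
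m>(s+1)^2+2\qquad\text{or}\qquad(m,s)\in\{(2,0),(3,\tfrac12)\}.
\end{equation}

\subsection{A supercuspidal representation}
Let $W$ be a quadratic space over $\Q_p$ other than the hyperbolic plane $\HH$. Let $\sigma$ be an irreducible supercuspidal representation of $\OO(W)$. Let $k(\sigma)$ be the least $k$ such that $\sigma$ is a quotient of $\Sch(W^k)$, that is, such that its theta lift to $\widetilde{\mathrm{Sp}}_{2k}$ is nonzero. Put
\[
\iota(\sigma)=\tfrac12\dim W-k(\sigma).
\]
These numbers do not change when the form is scaled. We use two known results.

\begin{itemize}
\item[(T1)] (\cite{Ku}, \cite[Ch.~3, IV.4]{MVW}.) The nonzero theta lifts of a supercuspidal representation to a Witt tower are irreducible. The first one is supercuspidal and the others are not. If $\sigma$ is the first lift of a supercuspidal representation of $\widetilde{\mathrm{Sp}}_{2k}$, then $k=k(\sigma)$, and the next lift has Jacquet module $\nu^{-\iota(\sigma)}\otimes\sigma$. In particular $\nu^{-\iota(\sigma)}\rtimes\sigma$ is reducible.
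\item[(T2)] (The conservation relations, \cite{KR}, \cite{SZ}.) One has $k(\sigma)+k(\sigma\otimes\det)=\dim W$. For a representation of $\widetilde{\mathrm{Sp}}_{2k}$, consider two Witt towers of the appropriate parity that differ by the four-dimensional anisotropic space. The dimensions of its first occurrences in them add up to $4k+4$.
\end{itemize}

\begin{lema}\label{seed}
There are a prime $p$, a decomposition $V_0\otimes\Q_p=W\oplus\HH^j$ with $W\neq0,\HH$, and an irreducible supercuspidal representation $\sigma_0$ of $\OO(W)$ with $\iota(\sigma_0)=s+1$.
\end{lema}

\begin{proof}
If $m=2$ or $3$, the definite space $V_0$ is anisotropic at some prime $p$. Take $j=0$ and let $\sigma_0$ be trivial. Then $\iota(\sigma_0)=m/2=s+1$.

Otherwise choose $p$ such that $V_0\otimes\Q_p$ is split. We consider two types of spaces over $\Q_p$: the split ones, and those with anisotropic kernel of dimension $3$ or $4$. In dimensions $3$ and $4$ these are, up to scaling, the trace zero part and the whole of a quaternion algebra $A$, split or not. For each type, the following pairs $(\dim W,\iota(\sigma))$ occur.

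\emph{The pairs $(3,\pm\frac12)$.} Take a supercuspidal $\sigma$ of dimension greater than one. Then $k(\sigma)$ and $k(\sigma\otimes\det)$ are positive and have sum $3$.

\emph{The pair $(4,1)$.} A supercuspidal representation of $\mathrm{SL}_2(\Q_p)$ has no lift to the spaces $0$ and $\HH$. By (T2) it first occurs in dimension $4$ in both towers of trivial discriminant.

\emph{The pair $(4,0)$.} Take supercuspidal representations $\tau_1,\tau_2$ of $A^\times/\Q_p^\times$ that are not twists of each other. Their restrictions to the norm one group are disjoint. So a constituent of the pull-back of $\tau_1\otimes\tau_2$ to $\SO(W)$ is not $\OO(W)$-invariant. It induces an irreducible $\sigma$ with $\sigma\cong\sigma\otimes\det$, and $k(\sigma)=2$ by (T2).

Now suppose that $\sigma$ realizes a pair $(N,\iota)$. The first lift of $\sigma\otimes\det$ is a supercuspidal representation of $\widetilde{\mathrm{Sp}}_{2k}$ with $k=N/2+\iota$. Its first lift to the tower of the other type realizes the pair $(N+4\iota+4,\ \iota+2)$. This step preserves $N-\iota^2$.

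By iteration, $\iota=s+1$ is realized on a space of each type. The dimension is $\iota^2+\frac{11}4$, $\iota^2+3$ or $\iota^2+4$, according as $\iota$ is non-integral, odd or even. In each case this is the least integer greater than $\iota^2+2$ with the parity of $2\iota$, which is the parity of $m$. By \eqref{range} it is at most $m$. We take the split space, suitably scaled.
\end{proof}

\subsection{The induced representations}
By (T2), $\iota(\sigma_0\otimes\det)=-\iota(\sigma_0)\neq\iota(\sigma_0)$. So $\sigma_0$ remains irreducible on $\SO(W)$. From now on we work with special orthogonal groups.

Choose characters $\chi_1,\dots,\chi_j$ of $\Q_p^\times$ such that $1,\chi_1^{\pm1},\dots,\chi_j^{\pm1}$ have $2j+1$ distinct restrictions to $\Z_p^\times$. Let $\mathfrak s$ be the Bernstein component of $G_0(\Q_p)$ defined by $\chi_1\otimes\dots\otimes\chi_j\otimes\sigma_0$. For an irreducible representation $\sigma$ of $G_0(\Q_p)$ put
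\[
\Pi_\sigma=\Ind_{P_2(\Q_p)}^{G(\Q_p)}\bigl(|\det|^{-s-1/2}\otimes\sigma\bigr).
\]

\begin{lema}\label{local}
The $\mathfrak s$-component of $\Sch(V_0(\Q_p)^r)$ is nonzero. For every irreducible $\sigma$ in $\mathfrak s$:
\begin{enumerate}
\item the representation $\nu^{-s}\rtimes\sigma$ of $G_1(\Q_p)$ is irreducible;
\item $\Pi_\sigma$ is not semisimple;
\item if $\sigma'$ is irreducible and $\Pi_{\sigma'}$ has the same cuspidal support as $\Pi_\sigma$, then $\sigma'\cong\sigma$.
\end{enumerate}
\end{lema}

\begin{proof}
We have $k(\sigma_0)=r-j-1$, so $\sigma_0$ is a quotient of $\Sch(W^{r-j})$. Let $Y\subset\HH^j$ be a maximal isotropic subspace. Restrict functions to $Y^j\times(Y\oplus W)^{r-j}$ and integrate along $Y^{r-j}$. This maps the Jacquet module of $\Sch(V_0(\Q_p)^r)$ for the stabilizer of $Y$ onto an unramified twist of $\Sch(Y^j)\otimes\Sch(W^{r-j})$. The first factor contains the regular representation $\Sch(\GL(Y))$, which meets every Bernstein component of $\GL(Y)$. This proves the first assertion.

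For $i=0,1,2$ consider the Levi subgroup $\GL_1^j\times\SO(W\oplus\HH^i)$ of $\SO(W\oplus\HH^{i+j})$. By the choice of the characters, it contains the stabilizer of the inertial class of $\chi_1\otimes\dots\otimes\chi_j\otimes1^{\otimes i}\otimes\sigma_0$. Under this condition, parabolic induction is an equivalence between the corresponding Bernstein components \cite{Ro}.

For $i=0$ this shows that $\sigma$ is determined by its cuspidal support. That support is obtained from the support of $\Pi_\sigma$ by deleting the two unramified characters. The result is well defined up to conjugacy in $G_0(\Q_p)$, because $W\neq0$ and $\sigma_0$ is $\OO(W)$-invariant. This proves (3). For $i=1,2$ the equivalence reduces (1) and (2) to the case $j=0$, $\sigma=\sigma_0$.

By Silberger's theorem \cite{Si}, $\nu^{\pm z}\rtimes\sigma_0$ is reducible for at most one real $z\geq0$. By (T1) this value is $s+1$. This proves (1).

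For (2), call $(z_1,z_2)$ an exponent of a representation if $\nu^{z_1}\otimes\nu^{z_2}\otimes\sigma_0$ occurs in its Jacquet module. Since $\Pi_{\sigma_0}\subset\nu^{-s-1}\times\nu^{-s}\rtimes\sigma_0$, Frobenius reciprocity shows that every nonzero submodule of $\Pi_{\sigma_0}$ has the exponent $(-s-1,-s)$.

Let $\tau_\pm$ be the two constituents of $\nu^{s+1}\rtimes\sigma_0$, with Jacquet modules $\nu^{\pm(s+1)}\otimes\sigma_0$. Every constituent of $\Pi_{\sigma_0}$ occurs in $\nu^s\rtimes\tau_\varepsilon$ for some sign $\varepsilon$. By the geometric lemma, the exponents of the latter are
\[
(\pm s,\varepsilon(s+1))\qquad\text{and}\qquad(\varepsilon(s+1),\pm s).
\]
The open Bruhat cell gives $\Pi_{\sigma_0}$ the exponent $(s,s+1)$. A constituent with this exponent has $\varepsilon=+$, so it lacks the exponent $(-s-1,-s)$. Hence it is not isomorphic to a submodule.
\end{proof}

\subsection{Classes that extend to the boundary but not to $S$}

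\begin{prop}\label{oddexist}
If $t\leq r\leq m/2$ and \eqref{range} holds, then $Gh^{2n-2r-1}(F)\neq0$.
\end{prop}

\begin{proof}
By Lemma \ref{dual} we must show that $D^{2r}\neq E^{2r}$. We show that $E^{2r}$ is a semisimple $G(\Q_p)$-module and that $D^{2r}$ is not.

The boundary of the Baily--Borel compactification has complex codimension $n-1$. So its intersection cohomology maps isomorphically to $H^q(S_K,F)$ for $q\leq n-2$, and in particular for $q=2r$. By the theorem of Looijenga and Saper--Stern \cite{Lo,SS}, intersection cohomology is $L^2$-cohomology. Thus $H^{2r}(S,F)$ is isomorphic to the space of square-integrable harmonic forms. It is therefore a unitarizable admissible representation of $G(\A_f)$. So it is semisimple under $G(\Q_p)$, and so is its quotient $E^{2r}$.

Since $G_0(\R)$ is compact, $\mathcal A$ is also unitarizable and admissible. Write $\mathcal A=\bigoplus_\sigma\sigma\otimes\mathcal A^\sigma$, where $\sigma$ runs over the irreducible representations of $G_0(\Q_p)$. Accordingly
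\[
\mathcal J=\bigoplus_\sigma\Pi_\sigma\otimes\mathcal J^\sigma,
\]
where $\mathcal J^\sigma$ is a representation of $G(\A_f^p)$.

Apply Proposition \ref{cycle} to a nonzero $f$ in the $\mathfrak s$-component of $\Sch(V_0(\Q_p)^r)$. We get $\theta\in D\cap\mathcal J$ with a nonzero component $\theta_\sigma$ for some $\sigma$ in $\mathfrak s$. By Lemma \ref{local}(3), some element of the Bernstein centre of $G(\Q_p)$ takes $\theta$ to $\theta_\sigma$. Hence
\begin{equation}\label{nonzero}
D\cap(\Pi_\sigma\otimes\mathcal J^\sigma)\neq0 .
\end{equation}

The restriction map from $\partial_1$ to $\partial_0$ is induced from a map of $M_1(\A_f)$-modules. So there are $M_1(\A_f)$-modules $\mathcal R\subset\mathcal B$ with
\[
B(s+1,s)=\Ind_{P_1}^G\mathcal B,\qquad B_1\cap B(s+1,s)=\Ind_{P_1}^G\mathcal R .
\]
Inducing $\nu^{-s-1}\otimes\nu^{-s}\otimes(\sigma\otimes\mathcal A^\sigma)$ from $M_0(\A_f)$ to $M_1(\A_f)$ gives a submodule $\tau\otimes\mathcal B^\sigma$ of $\mathcal B$. Its factor at $p$ is $\tau=\nu^{-s-1}\otimes(\nu^{-s}\rtimes\sigma)$. By induction in stages,
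\[
\Pi_\sigma\subset\Ind_{P_1}^G\tau,\qquad\mathcal J^\sigma\subset\Ind_{P_1}^G\mathcal B^\sigma .
\]

By Lemma \ref{local}(1), $\tau$ is irreducible. Therefore $\mathcal R\cap(\tau\otimes\mathcal B^\sigma)=\tau\otimes\mathcal R^\sigma$ for a submodule $\mathcal R^\sigma\subset\mathcal B^\sigma$. In other words, extending to $\partial_1$ imposes no condition at $p$. Since $\mathcal J\subset B_2$, we obtain
\begin{align*}
D\cap(\Pi_\sigma\otimes\mathcal J^\sigma)
&=\bigl(\Ind_{P_1}^G\tau\otimes\Ind_{P_1}^G\mathcal R^\sigma\bigr)\cap(\Pi_\sigma\otimes\mathcal J^\sigma)\\
&=\Pi_\sigma\otimes\bigl(\mathcal J^\sigma\cap\Ind_{P_1}^G\mathcal R^\sigma\bigr).
\end{align*}
By \eqref{nonzero} the last factor is nonzero. So $D^{2r}$ contains a copy of $\Pi_\sigma$, which is not semisimple by Lemma \ref{local}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{mwp}]
Part (2) and the vanishing in part (4) follow from Proposition \ref{upper}. Part (3) follows from Propositions \ref{upper}, \ref{evenexist} and \ref{middle}.

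Let $q=2n-2r-1$ lie in the range of part (4). Then $\max(t,1)\leq r\leq m/2$, so $n\geq4$, and $q-n+1=2(s+1)$. The inequality $(q-n+1)^2<4(n-4)$ is the first alternative in \eqref{range}. If $q\leq n+2$, then $s$ is $0$ or $\frac12$. In that case the first alternative holds for $n\geq6$, and the second holds for $n=4,5$. So Proposition \ref{oddexist} completes part (4).

The range in (3) contains an even integer exactly when $2t+3\leq n$. The range in (4) contains an odd integer exactly when $2t+2\leq n$ and $n\geq4$, and then it contains one that is at most $n+2$. This gives part (1) and the corollary.
\end{proof}

We end with the two cases studied in \cite{BM}.

\begin{coro}\label{small}
For $\GO(2,4)$ and $\GO(2,5)$, nonzero ghost classes exist if and only if $a_2=0$. In that case they occur in exactly the following degrees.
\[
\begin{array}{c|c|c|c}
 & \text{middle weight, }a_1=0 & \text{middle weight, }a_1>0 & \text{middle weight plus one}\\ \hline
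\GO(2,4) & 2 & \text{none} & 5\\
\GO(2,5) & 2,\ 4 & 4 & 7
\end{array}
\]
\end{coro}

Of the degrees left open in \cite{BM}, degree $4$ for $n=4$ and degree $6$ for $n=5$ therefore carry no ghost classes, and all the others do. The quasi-split group $\mathrm{SU}(2,2)$ of an imaginary quadratic field is the spin group of a space $V$ with $n=4$. By pull-back, the middle weight property also fails for $\mathrm{GU}(2,2)$.

\end{document}
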